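\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[bottom=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\field}{\mathfrak{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Weyl}{\mathrm{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\too}{\longrightarrow}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ord}{Ord}
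\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{rmk}[subsubsection]{Remark}

\title[The Split Geometrical Lemma]{The Geometrical Lemma in Natural Characteristic Splits on Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
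\subjclass[2020]{22E50, 11F85, 18G80}

\begin{document}
\begin{abstract}
Let $G$ be a reductive group over a finite extension $\field$ of $\QQ_p$. Heyer's Geometrical Lemma filters the derived Jacquet module of a parabolically induced smooth mod $p$ representation of $G$. We prove that on cohomology this filtration is always a direct sum. More precisely, it splits naturally after truncation to any $e$ consecutive degrees, for an explicit integer $e\ge[\field:\QQ_p]$. We show that $e$ is optimal outside an explicit list of cases. For odd $p$ and split almost simple groups we determine exactly when the untruncated filtration splits.

As an application, the derived Jacquet modules of all irreducible admissible representations are expressed through those of supersingular ones.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{History and motivation}
Let $G$ be a connected reductive group over a finite extension $\field/\QQ_p$, and let $P=M\ltimes U$ and $Q=L\ltimes N$ be standard parabolic subgroups. The Geometrical Lemma of Bernstein--Zelevinsky \cite{BZ} and Casselman \cite{Cas} describes the Jacquet module along $Q$ of a complex representation induced from $P$. The description is a filtration indexed by $P\backslash G/Q$, and it cannot be improved to a direct sum: already for $\GL_2$, the Jacquet module of the normalized induction of the trivial character is a non-split extension.

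Now let the coefficient field $k$ have characteristic $p$. Heyer constructed a left adjoint $\L(N,-)$ of parabolic induction $i_Q^G\colon\D(L)\to\D(G)$ on the derived categories of smooth representations \cite{He1}. He then proved in \cite{He2} that $\L(N,-)\circ i_P^G$ has a filtration with graded pieces
\[
\Psi_w(V)=i^L_{w^{-1}Pw\cap L}\bigl(\delta_w\otimes_k w_*^{-1}\L(M\cap wNw^{-1},V)\bigr)[d_w].
\]
Here $w$ runs through the set $D_{M,L}$ of minimal representatives of $\Weyl_M\backslash\Weyl/\Weyl_L$, $\delta_w$ is an explicit character, and $d_w$ is the dimension of the $p$-adic manifold $BwQ/Q$, where $B$ is the minimal standard parabolic subgroup.

This gives a spectral sequence for the cohomology $\L^j(N,i_P^GV)$. If $V$ is a character, each $\Psi_w(V)$ lives in one degree, and a direct sum formula results \cite[\S4.2]{He2}. For Emerton's higher ordinary parts \cite{Em} of locally admissible representations, Hauseux had shown earlier that the Bruhat filtration induces a filtration in each degree \cite{Ha1,Ha3}, and had conjectured a formula for its graded pieces \cite[Conjecture~3.3.4]{Ha3}. These works leave open how the pieces are glued together. This is the question we address.

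\subsection{Main results}
Let $D_L$ be the set of minimal representatives of $\Weyl/\Weyl_L$, and put
\[
e(P,Q)\coloneqq\min\{d_w-d_x\mid w\in D_{M,L},\ x\in D_L,\ x<w\},
\]
with $e(P,Q)=\infty$ if $G=PQ$. Thus $e(P,Q)$ is the least codimension of a boundary cell in one of the Schubert varieties $\ol{BwQ}/Q$, $w\in D_{M,L}$. One has $e(P,Q)\ge[\field:\QQ_p]$, with equality if $G$ is split and $G\ne PQ$. We write $\tau_{[a,b]}$ for the truncation to the degrees $a,\dots,b$.

\begin{thmintro}[Theorem~\ref{thm:split}]\label{A}
Let $a\le b$ be integers with $b-a<e(P,Q)$. There is an isomorphism
\[
\tau_{[a,b]}\,\L(N,i_P^GV)\cong\bigoplus_{w\in D_{M,L}}\tau_{[a,b]}\Psi_w(V),
\]
natural in $V\in\D(M)$ and compatible with the filtration. In particular, for all $j\in\ZZ$,
\[
\L^j(N,i_P^GV)\cong\bigoplus_{w\in D_{M,L}} i^L_{w^{-1}Pw\cap L}\bigl(\delta_w\otimes_k w_*^{-1}\L^{j+d_w}(M\cap wNw^{-1},V)\bigr).
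\]
\end{thmintro}

There is no hypothesis on $G$, $p$, $k$ or $V$. So in natural characteristic, unlike over $\mathbb C$, Mackey's formula holds as a direct sum in every degree.

One would like to remove the truncation. This is usually impossible, and the bound in Theorem~\ref{A} is the right one. For a non-divisible relative root $\alpha$, let $d_\alpha$ be the dimension of the root group $U_\alpha$ as a $p$-adic manifold, and let $M_\alpha$ be the Levi subgroup of semisimple rank one containing $U_\alpha$. We call $\alpha$ \emph{active} if one of the following holds:
\begin{enumerate}
\item[(i)] $p\ne2$, $2\alpha$ is not a root, and $\alpha^\vee(-1)\ne1$ or $d_\alpha$ is even;
\item[(ii)] $M_\alpha\cong\GL_2(\mathcal D)\times H$, for a central division $\field$-algebra $\mathcal D$ and a reductive group $H$.
\end{enumerate}
All roots of $\GL_n(\mathcal D)$ are active, for every $p$. For odd $p$, all roots of a split group with simply connected derived group are active. For odd $p$ and arbitrary $G$, an inactive root must be a short root in a component of type $B_n$ or $BC_n$, $n\ge1$.

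\begin{thmintro}[Corollary~\ref{cor:optimal}]\label{B}
Let $G\neq PQ$ and $e=e(P,Q)$. Assume either that all roots are active, or that $p$ is odd, the root system is irreducible, and $P$ is not the maximal parabolic subgroup attached to an inactive simple root. Then there are an admissible representation $V$ of $M$ and an integer $a$ such that $\tau_{[a,a+e]}\L(N,i_P^GV)$ is not isomorphic to $\bigoplus_w\tau_{[a,a+e]}\Psi_w(V)$.
\end{thmintro}

\begin{thmintro}[Corollary~\ref{cor:total}]\label{C}
Let $p$ be odd, let the root system be irreducible, and let $P,Q\ne G$. Consider the assertion
\[
(*)\qquad \L(N,i_P^GV)\cong\bigoplus_{w\in D_{M,L}}\Psi_w(V)\quad\text{for all $V\in\Rep_k(M)$.}
\]
\begin{enumerate}
\item[(a)] If $(*)$ holds, then $P=Q$ is the maximal parabolic subgroup attached to an inactive simple root.
\item[(b)] If $G$ is split, then $(*)$ holds if and only if $G$ is the product of $\PGL_2$ with a torus and $[\field:\QQ_p]$ is odd.
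\end{enumerate}
\end{thmintro}

So some hypothesis is needed in Theorem~\ref{B}; the group $\SU_3$ gives another example (Example~\ref{ex:SU3}). We do not determine the optimal length of truncation in all the cases that Theorem~\ref{B} excludes, nor do we decide $(*)$ for all non-split groups as in (a).

The proof of Theorem~\ref{A} takes Heyer's theorem as input. To project onto the $w$-th piece, we use an adjunction unit to replace $P$ by a smaller parabolic subgroup, for which $BwQ$ is a double coset contributing in a single degree. After a truncation of the coefficients, the boundary of $BwQ$ then contributes only in degrees which are higher by at least $e(P,Q)$.

For Theorems~\ref{B} and~\ref{C} we compute a connecting morphism as the ``volume'' of a compact open set, with values in the cohomology of a uniform pro-$p$ group. This is modelled on the computation of residues of complex intertwining operators, as in \cite{Sha}. For $\field=\QQ_p$, the non-vanishing of such a connecting morphism underlies the computation of self-extensions of non-generic principal series in \cite[\S4.3]{Em} and \cite{Ha2}.

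\subsection{Organization of the paper}
In \S\ref{s:prelim} we state the results of Heyer that we use. Theorem~\ref{A} is proved in \S\ref{s:split}, and Theorems~\ref{B} and~\ref{C} in \S\ref{s:optimal}. In \S\ref{s:appl} we treat irreducible representations and higher ordinary parts.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation and conventions}
Throughout, $k$ is a field of characteristic $p$, and $\OO$ is the ring of integers of $\field$. We do not distinguish between an algebraic $\field$-group and its group of points. All dimensions are those of $p$-adic manifolds. We define $\varepsilon\colon\QQ_p^\times\to\FF_p^\times$ by $\varepsilon(x)=xp^{-\val(x)}\bmod p$.

For a $p$-adic Lie group $H$, we write $\Rep_k(H)$ for the category of smooth representations over $k$, $\D(H)$ for its unbounded derived category, and $\one$ for the trivial representation. A bounded complex is \emph{formal} if it is isomorphic to the direct sum of its shifted cohomology objects. If it has cohomology in only two degrees, this means that the connecting morphism of its truncation triangle vanishes, and then its direct summands are formal as well.

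\subsection{Derived coinvariants}
\subsubsection{}\label{sss:coinv}
Let $N$ be a closed normal subgroup of $H$. We need the following facts.
\begin{enumerate}
\item[(L1)] Inflation $\D(H/N)\to\D(H)$ has a left adjoint $\L_N$. It commutes with restriction to closed subgroups containing $N$, and $\L_N(X\otimes_k\Inf Y)\cong\L_N(X)\otimes_kY$ \cite[3.2.3, 3.2.19, 3.3.5]{He1}.
\item[(L2)] For $N_0\subseteq N$ open, $\L_N\ind_{N_0}^N\cong\L_{N_0}$. If $N_0$ is compact and torsion-free, then $\L_{N_0}\cong\mathrm R\H^0(N_0,-)[\dim N_0]$ as functors $\D(N_0)\to\D(k)$ \cite[3.2.11, 3.1.8, 3.1.10]{He1}.
\item[(L3)] If $N$ is a unipotent algebraic group, inflation is fully faithful \cite[3.4.23, 3.4.24]{He1}.
\item[(L4)] If $N$ is unipotent and $H=A\ltimes N$, then $\L_N\cInd_A^H\one\cong\delta[\dim N]$, where $\delta$ is the composite of $\varepsilon$ with the determinant of $A$ on the $\QQ_p$-vector space $\Lie N$ \cite[\S\S2.2, 2.3, Lemma~4.1.6]{He2}.
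\end{enumerate}
Being left adjoint to an exact functor, $\L_N$ preserves $\D^{\le c}$.

\begin{lem}\label{lem:amp}
If $N$ is unipotent, then $\L_N$ maps $\D^{\ge c}(H)$ to $\D^{\ge c-\dim N}(H/N)$.
\end{lem}
\begin{proof}
By (L1) we may assume $H=N$. Write $N$ as an increasing union of compact open subgroups $N_i$; they are torsion-free. Every complex $X$ is the colimit of the $\ind_{N_i}^NX$. The telescope triangle and (L2) give $\H^j(\L_NX)=\varinjlim_i\H^{j+\dim N}(N_i,X)$, which vanishes for $j+\dim N<c$.
\end{proof}

\subsection{The Geometrical Lemma}
\subsubsection{}\label{sss:weyl}
Fix a maximal split torus $T$ of $G$, with centralizer $Z$, and a minimal parabolic subgroup $B=Z\ltimes U_B$. Let $\Sigma$ be the system of non-divisible roots, $\Delta$ its basis, and $\Weyl$ its Weyl group, with length function $\ell$ and Bruhat order $\le$. We fix representatives in $G$ of the elements of $\Weyl$. If $w=s_{\alpha_1}\cdots s_{\alpha_r}$ is reduced, then $d_w\coloneqq\dim BwB/B=\sum_id_{\alpha_i}$. (This is $[\field:\QQ_p]$ times the integer called $d_w$ in \cite{He2}.)

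Let $P=M\ltimes U$ and $Q=L\ltimes N$ be standard, with simple roots $\Delta_M$ and $\Delta_L$. For $w\in D_{M,L}$ put
\[
M_w=M\cap wLw^{-1},\qquad N_w=M\cap wNw^{-1},\qquad P_w=M_wN_wU.
\]
We use the following standard facts; see \cite[\S\S2.7, 2.8]{Car}, \cite[\S2.1]{Ha3} and \cite[\S3]{BT}.
\begin{enumerate}
\item[(W1)] $P_w\subseteq P$ is standard parabolic with Levi subgroup $M_w$. One has $M\cap P_w=M\cap wQw^{-1}$, $P_w\cap wQw^{-1}=P\cap wQw^{-1}$, and $P_wwQ=BwQ$.
\item[(W2)] The elements of $D_L\cap\Weyl_Mw\Weyl_L$ are the $vw$ with $v\in\Weyl_M\cap D_{M_w}$, and $\ell(vw)=\ell(v)+\ell(w)$. So the largest $d_{vw}$ equals $d_w+\dim N_w$.
\item[(W3)] The closure $X_w$ of $BwQ$ is the union of the $BxQ$ with $x\in D_L$, $x\le w$. As $w$ is minimal in its double coset, $X_w\cap PwQ=BwQ$.
\end{enumerate}

\subsubsection{}\label{sss:Phi}
Let $Y\subseteq G$ be locally closed and $P\times Q$-invariant. For $V\in\Rep_k(M)$, let $\cInd_P^YV$ be the $Q$-representation on the locally constant $P$-equivariant functions $Y\to V$ with compact support modulo $P$. This is exact in $V$, and we put
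\[
\Phi^P_Y\coloneqq\L_N\circ\cInd_P^Y\colon\D(M)\to\D(L).
\]
Thus $\Phi^P_G=\L(N,-)\circ i_P^G$. If $Y'\subseteq Y$ is open and invariant, then extension by zero and restriction give a natural distinguished triangle \cite[\S3.2]{He2}
\[
\Phi^P_{Y'}\too\Phi^P_Y\too\Phi^P_{Y\setminus Y'}\xrightarrow{\,+\,}.
\]
For a standard parabolic subgroup $P'\subseteq P$, the map $f\mapsto[y\mapsto f(y)(1)]$ identifies $\cInd_P^Y\circ\, i^M_{M\cap P'}$ with $\cInd_{P'}^Y$. Hence $\Phi_Y^P\circ i^M_{M\cap P'}=\Phi_Y^{P'}$, compatibly with these triangles.

For $w\in D_{M,L}$ consider the functor
\[
F_w\coloneqq\L_N\circ\cInd_{w^{-1}Pw\cap Q}^Q\circ\, w_*^{-1}\circ\Inf\colon\D(M\cap P_w)\too\D(L),
\]
where the inflation is along $P\cap wQw^{-1}\to M\cap P_w$. Let $\delta_w$ be the composite of $\varepsilon$ with the determinant of $w^{-1}M_ww$ on $\Lie(w^{-1}\ol Uw\cap N)$, where $\ol U$ is opposite to $U$.

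\begin{thm}[Heyer {\cite[3.3.1, 3.3.3, 3.3.5, \S4.1]{He2}}]\label{thm:heyer}
The map $f\mapsto[q\mapsto f(wq)]$ induces an isomorphism $\Phi^P_{PwQ}\cong F_w\circ\Res^M_{M\cap P_w}$, and
\[
F_w\cong i^L_{w^{-1}Pw\cap L}\circ(\delta_w[d_w]\otimes_k-)\circ w_*^{-1}\circ\L_{N_w}.
\]
In particular $\Phi^P_{PwQ}\cong\Psi_w$.
\end{thm}

\section{The Split Geometrical Lemma}\label{s:split}
\subsection{Setup}
\begin{defn}\label{defn:edge}
An \emph{edge} is a pair $(x,w)$ with $w\in D_{M,L}$, $x\in\Weyl$, $x<w$ and $\ell(x)=\ell(w)-1$. We can then write $w=us_\alpha v$ and $x=uv$, with $\alpha\in\Delta$ and with additive lengths. We call $\alpha$ the \emph{type} of the edge; it is determined up to $\Weyl$-conjugacy, and $d_w-d_x=d_\alpha$.
\end{defn}

The two members of an edge lie in different double cosets, since $w$ is minimal in its own. By the chain property of $D_L$ \cite[Theorem~2.5.5]{BB}, $e(P,Q)$ is the least $d_\alpha$, where $\alpha$ is the type of an edge $(x,w)$ with $x\in D_L$. This gives the assertions on $e(P,Q)$ made in the introduction.

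\begin{lem}\label{lem:ampY}
Let $Y$ be locally closed and $P\times Q$-invariant, and suppose that $d_y\le d$ for all $y\in D_L$ with $ByQ\subseteq Y$. Then $\Phi_Y^P$ maps $\D^{\ge c}(M)$ to $\D^{\ge c-d}(L)$.
\end{lem}
\begin{proof}
The triangles of \S\ref{sss:Phi} reduce us to $Y=PwQ$. By Theorem~\ref{thm:heyer} and Lemma~\ref{lem:amp}, the image then lies in degrees $\ge c-d_w-\dim N_w$. Now apply (W2).
\end{proof}

\subsection{Projection onto a graded piece}
Fix $w\in D_{M,L}$ and $V\in\D(M)$, and put $J=\L(N_w,V)\in\D(M_w)$. Let $Y\supseteq PwQ$ be locally closed and $P\times Q$-invariant. The set $X_w$ is closed and $P_w\times Q$-invariant by (W1). So the unit $V\to i^M_{M\cap P_w}J$, followed by restriction of functions, defines a natural morphism
\[
r_Y\colon\Phi^P_Y(V)\too\Phi^P_Y(i^M_{M\cap P_w}J)=\Phi^{P_w}_Y(J)\too\Phi^{P_w}_{Y\cap X_w}(J).
\]

\begin{lem}\label{lem:r}
The morphism $r_{PwQ}\colon\Phi^P_{PwQ}(V)\to\Phi^{P_w}_{BwQ}(J)$ is an isomorphism, and the functor $\Phi^{P_w}_{BwQ}[-d_w]$ is t-exact.
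\end{lem}
\begin{proof}
The second assertion is Theorem~\ref{thm:heyer} for the pair $(P_w,Q)$, because $M_w\cap wNw^{-1}$ is trivial.

Since $P_w\cap wQw^{-1}=P\cap wQw^{-1}$, the map $f\mapsto[q\mapsto f(wq)]$ identifies $\Phi^{P_w}_{BwQ}(J)$ with $F_w(\Inf J)$. Under this identification, the restriction map $\Phi^P_{PwQ}(i^M_{M\cap P_w}J)\to\Phi^{P_w}_{BwQ}(J)$ is $F_w$ applied to the evaluation at $1$. Hence $r_{PwQ}$ is $F_w$ applied to the composite
\[
\Res V\too\Res i^M_{M\cap P_w}J\too\Inf J=\Inf\L_{N_w}\Res V,
\]
which is the unit of the adjunction between $\L_{N_w}$ and $\Inf$. By (L3), $\L_{N_w}$ sends this unit to an isomorphism. By Theorem~\ref{thm:heyer}, $F_w$ factors through $\L_{N_w}$.
\end{proof}

\subsubsection{}\label{sss:pi}
Fix $a\le b$ with $b-a<e\coloneqq e(P,Q)$, and abbreviate $\tau=\tau_{[a,b]}$. Put $J'=\tau_{\ge a+d_w}J$, and let
\[
r'_Y\colon\Phi_Y^P(V)\too\Phi^{P_w}_{Y\cap X_w}(J')
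\]
be the composite of $r_Y$ with the map induced by $J\to J'$. By Lemma~\ref{lem:r}, $\tau(r'_{PwQ})$ is an isomorphism.

The cell $BwQ$ is open in $Y\cap X_w$. Its complement $\partial$ consists of cells $BxQ$ with $x\in D_L$ and $x<w$, so that $d_x\le d_w-e$. By Lemma~\ref{lem:ampY}, applied to $P_w$, the complex $\Phi_\partial^{P_w}(J')$ lies in $\D^{\ge a+e}(L)$. Therefore the extension by zero
\[
\iota_Y\colon\Phi^{P_w}_{BwQ}(J')\too\Phi^{P_w}_{Y\cap X_w}(J')
\]
is an isomorphism on $\H^j$ for $j<a+e$. In particular $\tau(\iota_Y)$ is an isomorphism, and we may define
\[
\pi_w^Y\coloneqq\tau(r'_{PwQ})^{-1}\circ\tau(\iota_Y)^{-1}\circ\tau(r'_Y)\colon\ \tau\Phi^P_Y(V)\too\tau\Phi^P_{PwQ}(V).
\]
This is natural in $V$.

\begin{lem}\label{lem:pi}
Let $Y'\subseteq Y$ be open and $P\times Q$-invariant, with complement $Y''$.
\begin{enumerate}
\item[(a)] $\pi_w^{PwQ}$ is the identity.
\item[(b)] The composite of $\tau\Phi^P_{Y'}(V)\to\tau\Phi^P_Y(V)$ with $\pi^Y_w$ is $\pi_w^{Y'}$ if $PwQ\subseteq Y'$, and is zero otherwise.
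\item[(c)] If $PwQ\subseteq Y''$, then $\pi^Y_w$ is the composite of $\tau\Phi^P_Y(V)\to\tau\Phi^P_{Y''}(V)$ with $\pi_w^{Y''}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $\iota_{PwQ}$ is the identity. The maps $r'_Y$ and $\iota_Y$ commute with extension by zero, which gives (b) for $PwQ\subseteq Y'$. If $PwQ\subseteq Y''$, then $Y\cap X_w\subseteq Y''$, since $Y''$ is closed in $Y$. So $r'_Y$ factors through $r'_{Y''}$, and $\iota_Y=\iota_{Y''}$. This gives (c) and the rest of (b).
\end{proof}

\subsection{The splitting}
\begin{thm}[Split Geometrical Lemma]\label{thm:split}
Let $Y\subseteq G$ be locally closed and $P\times Q$-invariant, and let $0\le b-a<e(P,Q)$. For every $V\in\D(M)$, the morphism
\[
\pi^Y=(\pi_w^Y)_w\colon\tau_{[a,b]}\Phi^P_Y(V)\too\bigoplus_{\substack{w\in D_{M,L}\\ PwQ\subseteq Y}}\tau_{[a,b]}\Psi_w(V)
\]
is an isomorphism. It transforms extension by zero from an open invariant subset into the inclusion of the corresponding summands.
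\end{thm}
\begin{proof}
The last assertion is Lemma~\ref{lem:pi}(b). We prove the first by induction on the number of double cosets in $Y$, for all $a$ and $b$ at once. Choose $PwQ$ closed in $Y$, and let $Y'$ be its complement.

For any $j\in\ZZ$, apply the induction hypothesis to $Y'$ and the interval $[j,j]$. By Lemma~\ref{lem:pi}(b), the isomorphism $\pi^{Y'}$ factors through $\H^j\Phi^P_{Y'}(V)\to\H^j\Phi^P_Y(V)$, so this map is injective. The long exact sequence thus breaks up into short exact sequences
\[
0\too\H^j\Phi^P_{Y'}(V)\too\H^j\Phi^P_Y(V)\too\H^j\Phi^P_{PwQ}(V)\too0.
\]
Let now $a\le j\le b$. By Lemma~\ref{lem:pi}, $\H^j(\pi^Y)$ maps this sequence to the corresponding split sequence, inducing $\H^j(\pi^{Y'})$ on the left and the identity on the right. By the five lemma it is an isomorphism.
\end{proof}

Theorem~\ref{A} is the case $Y=G$.

\section{Optimality}\label{s:optimal}
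\subsection{Volumes}
\subsubsection{}\label{sss:vol}
Let $U$ be a unipotent group of dimension $d$, and let $A$ be a $p$-adic Lie group acting on $U$ by automorphisms. We view $\CCC(U)=\cInd_A^{A\ltimes U}\one$ as the space of locally constant, compactly supported functions on $U$. By (L4), the adjunction unit is a morphism
\[
\textstyle\int\colon\CCC(U)\too\delta[d]\qquad\text{in }\D(A\ltimes U).
\]
Let $A_0\subseteq A$ be a closed pro-$p$ subgroup; $\delta$ is trivial on it. If $\Omega\subseteq U$ is compact, open and $A_0$-stable, then its characteristic function is a morphism $1_\Omega\colon\one\to\CCC(U)$ of $A_0$-representations. We put
\[
\textstyle\vol(\Omega)\coloneqq\int\circ\,1_\Omega\in\H^d(A_0,k).
\]
The volume is additive on disjoint unions. If $t\in A$ centralizes $A_0$, then $\vol(t\cdot\Omega)=\delta(t)\vol(\Omega)$.

Recall that a pro-$p$ group is uniform if and only if it is finitely generated, powerful and torsion-free \cite[Theorem~4.5]{DDMS}. By Lazard's theorem, the cohomology ring $\H^*(\Gamma,k)$ of a uniform group $\Gamma$ is the exterior algebra on $\H^1(\Gamma,k)$ \cite{La}, \cite[Theorem~5.1.5]{SW}.

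\begin{lem}\label{lem:vol}
Let $U_0\subseteq U$ be an $A_0$-stable open subgroup. Assume that $A_0$, $U_0$ and $\Gamma=A_0\ltimes U_0$ are uniform, and that $A_0$ acts trivially on $U_0/U_0^p$. If a coset $\Omega=u_0U_0$ is an $A_0$-orbit, then $\vol(\Omega)\ne0$.
\end{lem}
\begin{proof}
The group $\Gamma$ acts transitively on $\Omega$. Let $\Gamma_0$ be the stabilizer of $u_0$, so that the space $\CCC(\Omega)$ of locally constant functions is the representation induced from the trivial representation of $\Gamma_0$. The composite
\[
\vartheta\colon\one\too\CCC(\Omega)\too\CCC(U)\xrightarrow{\ \int\ }\one[d]
\]
is a class in $\H^d(\Gamma,k)$ which restricts to $\vol(\Omega)$ on $A_0$.

We claim that $\vartheta\ne0$. Since $\CCC(U)=\ind_{U_0}^U\CCC(\Omega)$, (L2) shows that the restriction of $\vartheta$ to $U_0$ is adjoint to $\L_{U_0}(\one)\to\L_{U_0}\CCC(\Omega)$. In degree $-d$ this is the bijection $\H^0(U_0,k)\to\H^0(U_0,\CCC(\Omega))$, which proves the claim.

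The set $\Omega/U_0^p$ is a torsor under $U_0/U_0^p\cong\FF_p^d$, and $\Gamma$ acts on it by translations. This gives homomorphisms $x_1,\dots,x_d\colon\Gamma\to\FF_p$ which vanish on $\Gamma_0$. They are linearly independent on $A_0$, because $A_0$ is transitive on $\Omega$. By Shapiro's lemma, each $x_i$ maps to zero in $\H^1(\Gamma,\CCC(\Omega))$. Hence $\vartheta\cup x_i=0$ for all $i$. In an exterior algebra this forces $\vartheta=c\,x_1\cup\dots\cup x_d$, and $c\neq0$ by the claim. The restriction of this product to $A_0$ is non-zero, by Lazard's theorem for $A_0$.
\end{proof}

\subsection{A criterion for non-splitting}\label{ss:criterion}
In this subsection $P=Q=M\ltimes U$ is a proper parabolic subgroup. Let $z=\xi(p)$, where $\xi$ is a central cocharacter of $M$ with positive weights on $\Lie U$. Let $A_0\subseteq M$ be a closed pro-$p$ subgroup, and put $A=z^\ZZ\times A_0$. The character $\delta$ is trivial on $A$, since $\varepsilon(p)=1$. For $V\in\Rep_k(M)$ put
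\[
R=\{h\in i_P^GV\mid h(1)=0\}.
\]

\begin{lem}\label{lem:detect}
Let $f\in(i_P^GV)^{A_0}$ be such that $z$ fixes $f(1)$, and let $\psi\colon R\to\one[d]$ be a morphism in $\D(AU)$, for some integer $d$. Suppose that the class $\psi\circ(zf-f)\in\H^d(A_0,k)$ is non-zero. Then $\L(U,i_P^GV)\not\cong\bigoplus_w\Psi_w(V)$.
\end{lem}
\begin{proof}
Let $c\colon V\to R[1]$ be the connecting morphism of $0\to R\to i_P^GV\to V\to0$. We have $\Psi_1(V)=V$, and the other $\Psi_w(V)$ lie in $\D^{\le-1}$. So $\L_UR\to\L(U,i_P^GV)\to V$ is a truncation triangle. If there were an isomorphism as in the statement, this triangle would split, and so $\L_U(c)=0$. By (L1), $\psi$ factors through the unit $R\to\Inf\L_UR$. We would thus have $\psi[1]\circ c=0$ in $\D(AU)$.

The triple $(zf-f,\,f,\,f(1))$ defines an $A$-equivariant morphism from
\[
0\too k[A/A_0]\xrightarrow{z-1}k[A/A_0]\too\one\too0
\]
to the sequence defining $c$. Hence $\psi[1]\circ c\circ f(1)$ is the image of $\psi\circ(zf-f)$ under the connecting map $\H^d(A_0,k)\to\H^{d+1}(A,k)$. This map is injective, because $z-1$ acts as zero on $\H^d(A_0,k)$. So $\psi[1]\circ c\ne0$.
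\end{proof}

\subsubsection{}\label{sss:S}
Suppose that $s\in G$ normalizes $M$ and conjugates $U$ to $\ol U$. Put $\theta(a)=s^{-1}as$. Let $A'\subseteq M$ be an open subgroup containing $A$ and $\theta(A)$, and take $V=\cInd_{A'}^M\one$. The formula
\[
\Pi(h)(u)=h(s^{-1}u)(1)
\]
defines an $AU$-equivariant map $\Pi$ from $R$ to the space of locally constant functions on $U$. Let $U^\circ$ be the set of $u\in U$ with $s^{-1}u\in P\ol U$. For such $u$ write $s^{-1}u\in U\mu(u)\nu(u)$, with $\mu(u)\in M$ and $\nu(u)\in\ol U\setminus\{1\}$. Finally put
\[
\SSS=\{u\in U^\circ\mid\mu(u)\in A'\}.
\]

\begin{lem}\label{lem:S}
Assume that $\Pi(R)\subseteq\CCC(U)$, and that the conjugation action of $z^\ZZ$ on $\SSS$ has a compact, open, $A_0$-stable fundamental domain of non-zero volume. Then the hypothesis of Lemma~\ref{lem:detect} holds for $\psi=\int\circ\,\Pi$ and a suitable $f$.
\end{lem}
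\begin{proof}
Choose a compact open subgroup $\ol U_0\subseteq\ol U$ normalized by $A_0$ and contained in $z\ol U_0z^{-1}$. Let $f$ be supported on $P\ol U_0$, with constant value $1_{A'}\in V$ on $\ol U_0$. It is fixed by $A_0$, and $zf$ is the analogous function for $z\ol U_0z^{-1}$. Hence $\Pi(zf-f)$ is the characteristic function of
\[
\SSS_0=\{u\in\SSS\mid\nu(u)\in z\ol U_0z^{-1}\setminus\ol U_0\}.
\]
The map $\nu$ is equivariant for conjugation by $A$. So $\SSS_0$ is an $A_0$-stable fundamental domain for $z^\ZZ$ on $\SSS$, and it is compact and open by the first assumption. Any two such domains can be cut into finitely many $A_0$-stable pieces which are $z^\ZZ$-translates of each other. As $\delta(z)=1$, they have the same volume. Thus $\psi\circ(zf-f)=\vol(\SSS_0)\ne0$.
\end{proof}

\subsection{Groups of semisimple rank one}
In this subsection $\Delta=\{\alpha\}$, $P=Q=B$, $U=U_\alpha$ and $d=d_\alpha$. For $\rho\in\Rep_k(Z)$, the cohomology of $\L(U,i_B^G\rho)$ is $\rho$ in degree $0$ and $\delta_{s_\alpha}\otimes s_{\alpha*}^{-1}\rho$ in degree $-d$.

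\subsubsection{}\label{sss:JM}
Assume that $2\alpha$ is not a root, and identify $U$ with $\uu=\Lie U$ by the exponential map. By the Jacobson--Morozov theorem, each $X\in\uu\setminus\{0\}$ determines a unique homomorphism $\varphi_X\colon\SL_2\to G$ which sends $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $\exp X$ and $\diag(t,t^{-1})$ to $\alpha^\vee(t)$. Put $n(X)=\varphi_X\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $t\in\field^\times$ and $a\in Z$ one has
\[
\exp X\in\ol U\,n(X)\,\ol U,\qquad n(X)^2=\alpha^\vee(-1),
\]
\[
n(tX)=\alpha^\vee(t)n(X),\qquad n(a\cdot X)=a\,n(X)a^{-1}.
\]
Under $\varphi_X$, the module $\Lie G$ has weights $0$ and $\pm2$, so it is a sum of trivial and adjoint modules. In particular $[\Lie Z,X]=\uu$, and $\ad X$ is injective on $\ol\uu=\Lie\ol U$.

The next lemma is a known property of special Moufang sets, cf.\ \cite{DS}. We include a proof.

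\begin{lem}\label{lem:fibre}
If $n(X)=n(X')$, then $X'=\pm X$.
\end{lem}
\begin{proof}
Let $n$ denote the adjoint action of this element; it is an involution of $\Lie G$. Both $[X,nX]$ and $[X',nX']$ equal $-\mathrm d\alpha^\vee(1)$. The bracket $[X',nX]$ is a vector of weight zero in a sum of adjoint modules for $\varphi_X$, so $n$ acts on it by $-1$. This says that $[X,nX']=[X',nX]$. Hence $[X+X',n(X-X')]=0$. If $X+X'\ne0$, then $\ad(X+X')$ is injective on $\ol\uu$, and $X=X'$.
\end{proof}

\begin{prop}\label{prop:rankone}
If $\alpha$ is active, there is an open subgroup $A'\subseteq Z$ of finite index such that $\L(U,i_B^G\rho_0)$ is not formal for $\rho_0=\cInd_{A'}^Z\one$.
\end{prop}
\begin{proof}
We apply Lemmas~\ref{lem:S} and~\ref{lem:detect}. The condition $\Pi(R)\subseteq\CCC(U)$ is automatic, because $B\backslash G$ is the one-point compactification of $U$. We will choose $X_0\in\uu\setminus\{0\}$ and take $s=n(X_0)$. Then $U^\circ=\uu\setminus\{0\}$ and $\mu(X)=s^{-1}n(X)$.

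\emph{Case} (ii). Here $G=\GL_2(\mathcal D)\times H$ and $\uu=\mathcal D$. Take $X_0=1$, so that $\mu(X)=\diag(X^{-1},X)$. With $K=1+p^2\OO_{\mathcal D}$, put
\[
z=\diag(p,1),\qquad A_0=\diag(K,1),\qquad A'=\diag(p^\ZZ K,p^\ZZ K)\times H.
\]
Then $\SSS=p^\ZZ K$, with fundamental domain $K$. Its volume is non-zero by Lemma~\ref{lem:vol}, applied to $U_0=p^2\OO_{\mathcal D}$.

\emph{Case} (i). Take any $X_0\ne0$. The automorphism $\theta$ of $Z$ is an involution, as $s^2\in T$. Choose a $\theta$-stable $\ZZ_p$-lattice $\mathfrak a\subseteq\Lie Z$. Then $[\mathfrak a,X_0]$ is a lattice in $\uu$. For $m$ large put
\[
A_0=\exp(p^m\mathfrak a),\qquad U_0=p^m[\mathfrak a,X_0],\qquad\Omega=X_0+U_0.
\]
The groups $A_0$ and $A_0\ltimes U_0$ are uniform, and $A_0$ acts trivially on $U_0/pU_0$. The power series $\mathfrak a\to[\mathfrak a,X_0]$, $a\mapsto p^{-m}(\exp(p^ma)\cdot X_0-X_0)$, is congruent modulo $p$ to a surjective linear map. So $\Omega=A_0\cdot X_0$ by Hensel's lemma, and $\vol(\Omega)\ne0$ by Lemma~\ref{lem:vol}. For $m$ large, the sets $t\Omega$ with $t\in\pm p^\ZZ$ are pairwise disjoint.

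Put $z=\alpha^\vee(p)$ and $\Lambda_0=\{\xi(p)\mid\xi\in X_*(T),\ \langle\alpha,\xi\rangle=0\}$. The group $A'=z^\ZZ\times\Lambda_0\times A_0$ is $\theta$-stable and torsion-free. It has finite index in $Z$, since $Z/T$ is compact. Let $\kappa\subseteq\{\pm1\}$ be the kernel of $\alpha^\vee$ on $\{\pm1\}$. We claim that
\[
\SSS=\bigsqcup_{t\in\kappa p^\ZZ}t\Omega.
\]
The inclusion $\supseteq$ follows from the formulas in \S\ref{sss:JM}. Conversely, let $n(X)=sa$ with $a\in A'$. From $n(X)^2=s^2$ we get $\theta(a)=a^{-1}$. Since $\theta$ fixes $\Lambda_0$ and inverts $z$, we have $a=z^ja_0$, where $a_0\in A_0$ is inverted by $\theta$. As $p$ is odd, $a_0$ has a unique square root $b\in A_0$, and $\theta(b)=b^{-1}$. Therefore $n(p^{-j}b^{-1}\cdot X_0)=sz^jb^2=n(X)$. By Lemma~\ref{lem:fibre}, $X=\pm p^{-j}b^{-1}\cdot X_0$. The minus sign can occur only if $\alpha^\vee(-1)=1$. This proves the claim.

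Now $z$ acts on $\uu$ by $p^2$, so the union of the $t\Omega$ with $t\in\kappa\cup p\kappa$ is a fundamental domain. Apply \S\ref{sss:vol} to the group $Z\times\QQ_p^\times$, whose second factor acts on $\uu$ by scalars. We find $\vol(t\Omega)=\varepsilon(t)^d\vol(\Omega)$. So the fundamental domain has volume
\[
2\Bigl(\sum_{t\in\kappa}t^d\Bigr)\vol(\Omega),
\]
which is non-zero by condition (i).
\end{proof}

For odd $p$ and a reduced root system, the converse holds.

\begin{prop}\label{prop:inactive}
Assume that $p$ and $d$ are odd and that $\alpha^\vee(-1)=1$, with $2\alpha$ not a root. Then $\L(U,-)\circ i_B^G\cong\Psi_1\oplus\Psi_{s_\alpha}$ as functors on $\D(Z)$.
\end{prop}
\begin{proof}
We have $\alpha^\vee=2\xi$ with $\xi\in X_*(T)$. The element $t=\xi(-1)$ is central in $Z$, is fixed by $s_\alpha$, and acts on $\uu$ by $-1$. So $\delta_{s_\alpha}(t)=-1$. Compose the action of $t$ on $\Phi^B_Y(V)$ with the automorphism induced by its action on $V$. This is a natural involution of the triangle $\Psi_{s_\alpha}\to\Phi_G^B\to\Psi_1$, equal to $-1$ on the left and to $1$ on the right. Its eigenspaces give the decomposition.
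\end{proof}

\begin{ex}\label{ex:SU3}
Let $G=\SU_3$ for a quadratic extension $E/\field$ containing no primitive $p$-th root of unity, and put $r=[\field:\QQ_p]$. Then $Z=E^\times$ is the product of $\ZZ\times\ZZ_p^{2r}$ with a finite group of order prime to $p$, so $\Ext^i_Z$ vanishes for $i>2r+1$. As $d=3r$, the complex $\L(U,i_B^G\rho)$ is formal for every $\rho\in\Rep_k(Z)$.
\end{ex}

\subsection{From rank one to edges}
We return to arbitrary $G$, $P$ and $Q$. Fix an edge $(x,w)$ of active type $\alpha$, with $w=us_\alpha v$ and $x=uv$ as in Definition~\ref{defn:edge}. Put $r=us_\alpha u^{-1}$, so that $w=rx$. We separate the cells of $x$ and $w$ from the others by means of a central character.

Let $\rho_0$ be given by Proposition~\ref{prop:rankone} for the group $M_\alpha$. Choose $m\ge1$ such that $\Lambda=\{\xi(p^m)\mid\xi\in X_*(T)\}$ acts trivially on $\rho_0$. This is a central subgroup of $Z$, stable under $\Weyl$, and all the $\delta_y$ are trivial on it.

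\begin{lem}\label{lem:twist}
There is a finite-dimensional $\rho\in\Rep_k(Z)$ such that $\L(U_\alpha,i_{B\cap M_\alpha}^{M_\alpha}\rho)$ is not formal, and such that the annihilator of $\rho$ in $k[\Lambda]$ is a maximal ideal with stabilizer $\{1,s_\alpha\}$ in $\Weyl$.
\end{lem}
\begin{proof}
Choose an $\field$-rational character $\lambda$ of $M_\alpha$ whose restriction to $T$ has stabilizer $\{1,s_\alpha\}$. If $k$ is infinite, put $k'=k$. Otherwise let $k'/k$ be an extension of large prime degree not dividing $\lvert\Weyl\rvert$. For $t\in k'^\times$ consider the character $\chi=t^{\val\circ\lambda}$ of $M_\alpha$. Its restriction to $\Lambda$ has stabilizer $\{1,s_\alpha\}$ unless $t$ is a root of unity of bounded order, and we choose $t$ accordingly. An element of $\Weyl$ stabilizing the kernel of $\chi\colon k[\Lambda]\to k'$ acts on the residue field by an automorphism of order dividing both $\lvert\Weyl\rvert$ and $[k':k]$. So it fixes $\chi|_\Lambda$.

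Take $\rho=\rho_0\otimes_kk'(\chi)$. Let $C$ and $C_0$ be the complexes attached to $\rho$ and $\rho_0$. By (L1), $C\cong C_0\otimes_kk'(\chi)$. Since $k'/k$ is separable, $\one$ is a direct summand of $k'(\chi)\otimes_kk'(\chi^{-1})$. So $C_0$ is a direct summand of $C\otimes_kk'(\chi^{-1})$, and $C$ cannot be formal.
\end{proof}

\subsubsection{}\label{sss:E}
For $\sigma\in\D(Z)$ and $y\in\Weyl$ write $\sigma_y=\delta_y\otimes_ky_*^{-1}\sigma$. From now on $\sigma$ is the representation with $\sigma_u=\rho$. Let $\mm_y\subseteq k[\Lambda]$ be the annihilator of $\sigma_y$. Then $\mm_y=y^{-1}(\mm_1)$, and
\[
\mm_y=\mm_{y'}\iff y'\in\{y,ry\}.
\]
Localization at $\mm_y$ is an exact endofunctor of $\Rep_k(Z)$. Put
\[
E(y)=\L(U_B,i_B^G\sigma)_{\mm_y}.
\]
By Theorem~\ref{thm:heyer}, this has a filtration with the two graded pieces $\sigma_y[d_y]$ and $\sigma_{ry}[d_{ry}]$.

For a standard parabolic subgroup $Q'=L'\ltimes N'$, abbreviate $i=i_{B\cap L'}^{L'}$ and
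\[
\Xi_y=\L(U_B\cap L',-)_{\mm_y}\colon\D(L')\too\D(Z).
\]
By transitivity, $E(y)=\Xi_y\L(N',i_B^G\sigma)$. Two further instances of Theorem~\ref{thm:heyer} will be used repeatedly:
\begin{enumerate}
\item[(E1)] $\L(N',i_B^G\sigma)$ has graded pieces $i\sigma_{y'}[d_{y'}]$, for $y'\in D_{L'}$.
\item[(E2)] $\L(U_B\cap L',i\sigma_{y'})$ has graded pieces $(\sigma_{y'})_{v'}[d_{v'}]$, for $v'\in\Weyl_{L'}$, and these are annihilated by $\mm_{y'v'}$. The counit of adjunction is the projection onto the piece $v'=1$.
\end{enumerate}

\begin{lem}\label{lem:E}
The complex $E(x)$ is not formal.
\end{lem}
\begin{proof}
First take $L'=M_\alpha$. Then $u\in D_{L'}$ and $ru=us_\alpha$. By (E2), $\Xi_u$ kills all the pieces in (E1) except $i\sigma_u[d_u]$, and $\Xi_ui\sigma_u=\L(U_\alpha,i\rho)$. So $E(u)$ is not formal.

Next let $L'$ be arbitrary, let $y,ry\in D_{L'}$ and $v_0\in\Weyl_{L'}$. We claim that
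\[
E(yv_0)\cong E(y)_{v_0}[d_{v_0}].
\]
The adjunction unit followed by localization gives a natural transformation $\mathrm{id}\to i\,\Xi_y$, and hence $\Xi_{yv_0}\to\Xi_{yv_0}\,i\,\Xi_y$. We check that the latter is an isomorphism on each $i\sigma_{y'}$, $y'\in D_{L'}$. If $y'\notin\{y,ry\}$, both sides vanish by (E2). If $y'\in\{y,ry\}$, then (E2) shows that the counit induces an isomorphism $\Xi_yi\sigma_{y'}\to\sigma_{y'}$. So $i\sigma_{y'}\to i\,\Xi_yi\sigma_{y'}$ is an isomorphism by the triangle identity. By (E1) we conclude that $E(yv_0)\cong\Xi_{yv_0}\,iE(y)$. Finally, $\L(U_B\cap L',iE(y))$ has graded pieces $E(y)_{v'}[d_{v'}]$, supported at the pairwise distinct ideals $\mm_{yv'}$. Only $v'=v_0$ survives the localization, which proves the claim.

Let $v=s_1\cdots s_n$ be reduced, and put $y_j=us_1\cdots s_j$. Right multiplication by $s_{j+1}$ increases the lengths of both $y_j$ and $ry_j=us_\alpha s_1\cdots s_j$. So the claim applies to $y_j$, with $\Weyl_{L'}=\{1,s_{j+1}\}$. By induction no $E(y_j)$ is formal, and $y_n=x$.
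\end{proof}

\begin{thm}\label{thm:edge}
Let $(x,w)$ be an edge of active type. There is a finite-dimensional $\sigma\in\Rep_k(Z)$ such that $V=i_{B\cap M}^M\sigma$ has the following properties.
\begin{enumerate}
\item[(a)] $\L(N,i_P^GV)\not\cong\bigoplus_{w'}\Psi_{w'}(V)$.
\item[(b)] If $x\in D_L$, the two sides remain non-isomorphic after applying $\tau=\tau_{[-d_w,-d_x]}$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\sigma$ as in \S\ref{sss:E}, and form $\Xi_x$ for $Q'=Q$. For $Y$ locally closed and $P\times Q$-invariant, we have $\Phi^P_Y(V)=\Phi^B_Y(\sigma)$. By transitivity of coinvariants,
\[
\Xi_x\Phi^P_Y(V)=(\L_{U_B}\cInd_B^Y\sigma)_{\mm_x}.
\]
The graded pieces of this complex are the $\sigma_y[d_y]$ with $y\in\{x,w\}$ and $ByB\subseteq Y$. Since $x$ and $w$ lie in different double cosets, each $\Xi_x\Psi_{w'}(V)$ is concentrated in a single degree. So $\Xi_x$ sends the right-hand side of (a) to a formal complex. It sends the left-hand side to $E(x)$, and (a) follows from Lemma~\ref{lem:E}.

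For (b) it suffices to see that applying $\tau$ does not change $\Xi_x\Phi_Y^P(V)$. By Theorem~\ref{thm:split} for $(B,Q)$, the cohomology of $\Phi^B_Y(\sigma)$ in degree $-j$ is a direct sum of representations $i\sigma_y$ with $y\in D_L$ and $d_y=j$. Outside the interval $[-d_w,-d_x]$ we have $y\notin\{x,w\}$. As $x,w\in D_L$, (E2) gives $\Xi_xi\sigma_y=0$ for these $y$.
\end{proof}

\begin{lem}\label{lem:roots}
Let $\Sigma$ be irreducible and $P,Q\ne G$.
\begin{enumerate}
\item[(a)] Every $\gamma\in\Delta\setminus\Delta_M$ is the type of an edge $(x,w)$ with $x\in D_L$. Every $\gamma\in\Delta\setminus\Delta_L$ is the type of an edge.
\item[(b)] Let $p$ be odd and $\beta\in\Sigma$ inactive. Then $\beta^\vee\in2X_*(T)$, $\Sigma$ has type $B_n$ with $n\ge1$, $\beta$ is short, and $d_\gamma\le d_\beta$ for all $\gamma\in\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\xi$ be a dominant cocharacter with stabilizer $\Weyl_L$. By irreducibility there is $y\in\Weyl$ with $\langle\gamma,y\xi\rangle<0$. Let $w\in D_{M,L}$ represent the double coset of $y$. Then $w\xi$ is the $M$-dominant element of $\Weyl_My\xi$, so $w\xi-y\xi$ is a non-negative combination of coroots of $\Delta_M$. As $\gamma\notin\Delta_M$, we get $\langle\gamma,w\xi\rangle<0$. Thus $x=s_\gamma w<w$, and $x\in D_L$. For the second assertion, exchange $P$ and $Q$ and take inverses.

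(b) Either $2\beta$ is a root or $\beta^\vee(-1)=1$, and in both cases $\beta^\vee\in2X_*(T)$. So all the integers $\langle\gamma,\beta^\vee\rangle$ are even, which forces $\beta$ to be a short root of $B_n$. Let $\gamma$ be long; then $2\gamma$ is not a root. After conjugating $\gamma$ we have $\langle\gamma,\beta^\vee\rangle=-2$, and $\gamma+\beta$ is short. By $\mathfrak{sl}_2$-theory, the bracket with a non-zero vector of weight $\beta$ embeds the root space of $\gamma$ into that of $\gamma+\beta$. Hence $d_\gamma\le d_{\gamma+\beta}=d_\beta$.
\end{proof}

\begin{cor}\label{cor:optimal}
Theorem~\ref{B} holds.
\end{cor}
\begin{proof}
Choose an edge $(x,w)$ with $x\in D_L$ and $d_w-d_x=e(P,Q)$. Suppose that its type $\beta$ is inactive. Then we are in the second case of the theorem. By Lemma~\ref{lem:roots}(b) there is only one inactive simple root, so $\Delta\setminus\Delta_M$ contains an active root $\gamma$, and $d_\gamma\le d_\beta$. By Lemma~\ref{lem:roots}(a) we may replace the edge by one of type $\gamma$. So the type can be taken active, and Theorem~\ref{thm:edge}(b) applies.
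\end{proof}

\subsection{Odd orthogonal groups}
One family of split groups is not reached by edges of active type. Here we use the connecting morphism between the closed and the open cell of $\SO_5$.

\begin{prop}\label{prop:SO}
Let $p$ and $[\field:\QQ_p]$ be odd. Let $G$ be the split group $\SO_{2n+1}$ with $n\ge2$, and let $P=Q$ have Levi subgroup $\GL_n$. Then there is $V\in\Rep_k(\GL_n)$ with $\L(U,i_P^GV)\not\cong\bigoplus_w\Psi_w(V)$.
\end{prop}
\begin{proof}
\emph{The case $n=2$.} We write matrices in blocks of sizes $2,1,2$, and realize $G$ by the Gram matrix $s_0$ below. Then $a\in M=\GL_2$ is embedded as $\diag(a,1,{}^ta^{-1})$, and $U$ consists of the matrices $u(x,t)$, where
\[
s_0=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad
u(x,t)=\begin{pmatrix}1&x&Y\\0&1&-{}^tx\\0&0&1\end{pmatrix},\qquad
Y=\begin{pmatrix}0&t\\-t&0\end{pmatrix}-\tfrac12x\,{}^tx,
\]
for $x\in\field^2$ and $t\in\field$. The action of $M$ is $a\cdot(x,t)=(ax,\det(a)t)$, and the group law is
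\[
(x,t)(x',t')=\bigl(x+x',\,t+t'-\tfrac12\det(x,x')\bigr).
\]
Let $e_1$ be the first basis vector, and let $Y_0\in\GL_2(\OO)$ be the value of $Y$ at $(e_1,1)$. In \S\ref{sss:S} we take
\[
s^{-1}={}^tY_0\cdot s_0,\qquad z=p\in\GL_2,\qquad A_0=1+pM_2(\OO),\qquad A'=A=p^\ZZ A_0.
\]
The group $A$ is $\theta$-stable. The last block row of $s^{-1}u(x,t)$ is $Y_0^{-1}(1,x,Y)$. So $U^\circ$ is defined by $\det Y\ne0$, and $\mu={}^t(Y_0^{-1}Y)^{-1}$.

We check that $\Pi(R)\subseteq\CCC(U)$. Let $C(g)$ be the lower left block of $g\in G$. It vanishes exactly on $P$, and is invertible exactly on $Ps^{-1}U$. The support of $h\in R$ is $P\mathcal K$ with $\mathcal K\subseteq G\setminus P$ compact, and $h$ takes finitely many values on $\mathcal K$. Suppose $\Pi(h)(u)\ne0$, and write $s^{-1}u\in Uag$ with $a\in M$ and $g\in\mathcal K$. Then $h(g)(a)\ne0$, so $a$ lies in $p^\ZZ$ times a fixed compact subset of $\GL_2$. Moreover ${}^ta\,Y_0^{-1}=C(g)$ lies in a fixed compact set of non-zero matrices. Hence $C(g)$ lies in a fixed compact subset of $\GL_2$. So $g$ stays in a compact subset of $Ps^{-1}U$, and $u$ stays in a compact subset of $U$.

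Next, $u(x,t)$ lies in $\SSS$ if and only if $Y\in p^j(Y_0+pM_2(\OO))$ for some $j$. Separating symmetric and antisymmetric parts, this reads
\[
t\in p^j(1+p\OO),\qquad x\,{}^tx\in p^j\bigl(e_1{}^te_1+pM_2(\OO)\bigr).
\]
All elements of $1+p\OO$ are squares, while $p$ is not a square because $[\field:\QQ_p]$ is odd. So $j=2i$ is even, and $x\in\pm p^i(e_1+p\OO^2)$. Therefore $\Omega\sqcup(-1)\cdot\Omega$ is a fundamental domain for $\SSS$, where $-1\in\GL_2$ and
\[
\Omega=(e_1+p\OO^2)\times(1+p\OO).
\]
The set $\Omega$ is an $A_0$-orbit and a coset of $U_0=p\OO^2\times p\OO$, and the hypotheses of Lemma~\ref{lem:vol} hold. The element $-1$ has determinant $1$ on $\Lie U$. So the fundamental domain has volume $2\vol(\Omega)\ne0$. By Lemma~\ref{lem:S} we obtain data $(V_0,f_0,\psi_0)$ satisfying the hypothesis of Lemma~\ref{lem:detect}.

\emph{The case $n\ge3$.} Let $P'$ be the standard parabolic subgroup with Levi subgroup $\GL_{n-2}\times\SO_5$, and let $P_0=P\cap\SO_5$. Let $V$ be the representation of $\GL_n$ parabolically induced from $\one\boxtimes V_0$. Then
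\[
i_P^GV=i_{P'}^G\bigl(\one\boxtimes i_{P_0}^{\SO_5}V_0\bigr).
\]
Evaluation at $1$ is a $P'$-equivariant map $\mathrm{ev}\colon i_P^GV\to i_{P_0}^{\SO_5}V_0$, where $P'$ acts on the target through $\SO_5$. It sends $R$ into the corresponding subspace for $\SO_5$.

Keep $A_0\subseteq\GL_2$, and let $z$ be the scalar $p\in\GL_n$. This element acts trivially on $V$, and $AU\subseteq P'$. Choose an $A_0$-stable compact open subgroup $\ol U'_0$ of the unipotent radical opposite to $P'$. Let $f$ be supported on $P'\ol U'_0$, with constant value $f_0$ on $\ol U'_0$. Then $f$ is fixed by $A_0$. For $\psi=\psi_0\circ\mathrm{ev}$ we have $\psi\circ(zf-f)=\psi_0\circ(zf_0-f_0)\ne0$, and Lemma~\ref{lem:detect} applies.
\end{proof}

\begin{cor}\label{cor:total}
Theorem~\ref{C} holds.
\end{cor}
\begin{proof}
If $(*)$ holds, no edge has active type, by Theorem~\ref{thm:edge}(a). By Lemma~\ref{lem:roots}, both $\Delta\setminus\Delta_M$ and $\Delta\setminus\Delta_L$ then consist of the unique inactive simple root $\beta$. This proves (a).

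Suppose in addition that $G$ is split. Then $d_\beta=[\field:\QQ_p]$ is odd. The conjugates of $\frac12\beta^\vee$ generate the coweight lattice of $B_n$, so the derived group is adjoint. Hence $G$ is the product of $\SO_{2n+1}$ with a torus. Proposition~\ref{prop:SO}, with the torus acting trivially, excludes $n\ge2$. Conversely, $(*)$ holds for $n=1$ by Proposition~\ref{prop:inactive}.
\end{proof}

\section{Applications}\label{s:appl}
\subsection{Irreducible representations}
Heyer computes the derived Jacquet modules of the generalized Steinberg representations \cite[\S4.3]{He2}, and asks in his introduction about arbitrary irreducible representations. For admissible ones, Theorem~\ref{A} reduces this to the supersingular case, with no extension problem left over.

Let $k$ be algebraically closed. By \cite{AHHV}, every irreducible admissible representation of $G$ has the form $\pi=i_P^G(\sigma^e\otimes_k\Sp)$, with the following data. The set $\Delta_M$ is an orthogonal disjoint union $I_1\sqcup I_2$. The representation $\sigma^e$ of $M$ is trivial on the root groups belonging to $I_2$, and restricts to a supersingular representation $\sigma$ of the Levi subgroup $M_{I_1}$. Finally, $\Sp$ is a generalized Steinberg representation of $M$ which is trivial on the root groups belonging to $I_1$.

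\begin{cor}
For all $j\ge0$, the representation $\L^{-j}(N,\pi)$ is isomorphic to
\[
\bigoplus_{w\in D_{M,L}}\ \bigoplus_{a+b=j-d_w}i^L_{w^{-1}Pw\cap L}\Bigl(\delta_w\otimes_kw_*^{-1}\bigl(\L^{-a}(N_w,\sigma^e)\otimes_k\L^{-b}(N_w,\Sp)\bigr)\Bigr).
\]
Here $\L^{-a}(N_w,\sigma^e)$ is the extension of $\L^{-a}(N_w\cap M_{I_1},\sigma)$ to $M_w$ which is trivial on the root groups belonging to $I_2$.
\end{cor}
\begin{proof}
Write $N_w=N_1\times N_2$ according to $I_1\sqcup I_2$. Derived coinvariants for one normal subgroup commute with inflation along another which meets it trivially \cite[\S2.2]{He2}. So $\L_{N_1}\sigma^e$ is inflated along $N_2$ from $\L_{N_w}\sigma^e$, and similarly for $\Sp$. Two applications of the projection formula in (L1) give
\[
\L(N_w,\sigma^e\otimes_k\Sp)\cong\L(N_w,\sigma^e)\otimes_k\L(N_w,\Sp).
\]
The formula now follows from Theorem~\ref{A} and the K\"unneth formula. The last assertion follows from the same compatibility with inflation, applied to each root group of $M_w$ belonging to $I_2$, and from the compatibility with restriction in (L1).
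\end{proof}

\subsection{Higher ordinary parts}
\begin{rmk}
For an admissible representation $\pi$ of $G$, the representations $\L^{-j}(N,\pi)$ and $\H^{\dim N-j}\Ord_Q(\pi)$ agree up to a twist by a fixed character of $L$ \cite[Theorems~A and~C]{HMS}. Hence, for admissible $V$, Theorem~\ref{A} also expresses each $\H^n\Ord_Q(i_P^GV)$ as a direct sum, indexed by the double cosets, of representations induced from twists of higher ordinary parts of $V$. In \cite{Ha3} the double cosets index only a filtration.
\end{rmk}

\end{document}
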